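\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{stat}[prop]{Statement}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\D}{{\mathcal{D}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\er}{\sim_R}
\newcommand{\el}{\sim_L}
\newcommand{\Z}{{\mathbb{Z}}}

\begin{document}
\title{Conjugating distinguished involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Belolipetsky and Gunnells in \emph{Cells in Coxeter
groups, I} asserts that, under a rigidity condition, a conjugate $svs$ of a
distinguished involution $v$ is again distinguished. We give a short proof,
based on one trace identity, which covers everything except an explicit
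configuration involving a parabolic subgroup of type $\mathrm B_3$ or
$\mathrm H_3$. This exception cannot be dropped: for each of the two types we
construct a counterexample to the theorem as originally stated.
\end{abstract}

\maketitle

\section{Introduction}

The cells of a Coxeter group $W$ were defined by Kazhdan and Lusztig \cite{KL}
as a source of representations of its Hecke algebra. Lusztig \cite{L2} found a
set $\D$ of involutions, called distinguished, which meets every left cell
exactly once. Belolipetsky and Gunnells \cite{BG} proposed to build $\D$ from
the finite parabolic subgroups by conjugating with one simple reflection at a
time. Their main result, \cite[Theorem~3.1]{BG}, gives conditions under which
such a step stays in $\D$. Its proof uses a formula from the unpublished
correspondence of Lusztig and Springer, then degree estimates in the
Kazhdan--Lusztig recursion, and finally a sketched case analysis of strings
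modelled on work of Shi \cite[Proposition~5.12]{Sh}.

Our aim is to give a simpler argument. Springer's formula, the subleading
structure constants and the set $\D_1$ are replaced by the fact that the
coefficient of $T_e$ is a trace. The Hecke algebra part of the proof then takes
one paragraph, and the hypothesis $a(vs)=a(v)$ of \cite{BG} becomes a
conclusion. The rest needs only the exchange condition and the root system.

What we prove differs from the printed statement in one respect, because
\emph{the printed statement is false}. Theorem~\ref{main} establishes it in
full for all groups without a standard parabolic subgroup of type
$\mathrm B_3$ or $\mathrm H_3$, and for the remaining groups outside one
explicit configuration. Theorem~\ref{counter} shows that in this configuration
all hypotheses of \cite{BG} can hold while the conclusion fails.

Several ingredients are borrowed. The idea of looking in $C_sC_{vs}$ for a
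distinguished involution, identifying the unwanted candidate as $tvs$, and
excluding it by shifting a subword is from \cite{BG}. Distinguished
involutions along strings were studied earlier in \cite{Sh}, and in
Proposition~\ref{alt} it is the proof, rather than the statement, that we put
forward. The last paragraph of the proof of Theorem~\ref{main} is the rank
three case of a standard argument on normalizers of parabolic subgroups
\cite{De,BH}.

We recall the setting in \S\ref{sec:conj} and give the proof in
\S\ref{sec:res}. An application and the counterexamples are in
\S\ref{sec:appl}, on which the proof does not depend.

\section{Conjectures and known facts}\label{sec:conj}

Let $(W,S)$ be a Coxeter system with length function $l$, descent sets $\cL$,
$\cR$ and Coxeter matrix $m(s,t)$. A product is written $x.y$ if
$l(xy)=l(x)+l(y)$. The longest element of a finite standard parabolic subgroup
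$W_I$ is $w_I$.

We use the Hecke algebra over $\Z[\xi,\xi^{-1}]$, where $\xi=q^{1/2}$,
normalized as in \cite{L3} by $(T_s-\xi)(T_s+\xi^{-1})=0$. Degrees are taken
in $\xi$. The Kazhdan--Lusztig element $C_w=\sum_{y\le w}p_{y,w}T_y$ is
characterized by bar invariance, $p_{w,w}=1$, and $\deg p_{y,w}<0$ for $y<w$.
Write $C_xC_y=\sum_z h_{x,y,z}C_z$ and $a(z)=\max_{x,y}\deg h_{x,y,z}$.

Let $\tau$ be the coefficient of $T_e$. It is a trace, since
$\tau(T_xT_y)=\delta_{xy,e}$. Put
$$\Delta(w)=-\deg\tau(C_w),\qquad \D=\{w\in W\mid a(w)=\Delta(w)\}.$$
In the notation of \cite{BG}, $\Delta(w)=l(w)-2\delta(w)$.

The standing assumptions of \cite[\S3]{BG} are the positivity and boundedness
conjectures, and we need no others. The first was proved by Elias and
Williamson \cite{EW}, and the second, for finite $S$, by Chen and Hu
\cite{CH}. Together they give Lusztig's properties P1--P15
\cite[Chapters~14, 15]{L3}. We use the following facts and their left-right
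mirror images.
\begin{itemize}
\item[(F1)] \cite[\S2]{KL} If $sw<w$, then $C_sC_w=(\xi+\xi^{-1})C_w$.
Otherwise
$$C_sC_w=C_{sw}+\sum_{z<w,\ sz<z}\mu(z,w)C_z.$$
For $z<w$ the integer $\mu(z,w)$ is $1$ if $l(z)=l(w)-1$; and if
$\mu(z,w)\ne0$ and $t\in\cL(w)\smallsetminus\cL(z)$, then $z=tw$. The set
$\cR(w)$ depends only on the left cell of $w$.
\item[(F2)] \cite{EW} All $p_{y,w}$ and $h_{x,y,z}$ have nonnegative
coefficients.
\item[(F3)] (P1, P4, P9) We have $a(w)\le\Delta(w)\le l(w)$. If $z\le_Lw$,
then $a(z)\ge a(w)$, with equality exactly when $z\el w$. In particular
$a(x.w.y)\ge a(w)$.
\item[(F4)] (P6, P13) The right cell of any $w$ contains exactly one $d\in\D$.
It satisfies $d^2=e$ and $\deg h_{w,w^{-1},d}=a(d)$.
\item[(F5)] (P12) The value $a(w)$ can be computed in any standard parabolic
subgroup containing $w$. Moreover, $a$ is additive on direct products and
$a(w_I)=l(w_I)$.
\end{itemize}

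Let $\cZ$ be the union of the finite standard parabolic subgroups,
$\D_f=\D\cap\cZ$, and $\D_f^\bullet=\D_f\smallsetminus(S\cup\{e\})$. If
$w=p.f.p'$, we call $f$ a \emph{subword} of $w$. A subword $f\in\cZ$ is
\emph{maximal} if it is not a proper subword of some $f_1\in\cZ$ with
$w=p_1.f_1.p_1'$, $p_1\le p$ and $p_1'\le p'$. Following \cite{BG}, we say
that $w=x.v.y$ is \emph{rigid at $v$} if $v\in\D_f$, $v$ is maximal, and
$l(p)=l(x)$, $l(p')=l(y)$ whenever $w=p.f.p'$ with $f\in\cZ$ maximal and
$a(f)\ge a(v)$. Enlarging a subword to a maximal one does not lower $a$, so
rigidity implies
\begin{equation}\label{R}
w=p.f.p',\ f\in\cZ,\ a(f)\ge a(v)\ \Longrightarrow\
l(p)\ge l(x),\ l(p')\ge l(y).
\end{equation}

The result stated in \cite{BG} towards their Conjecture~2.1 is the following.

\begin{stat}[{\cite[Theorem~3.1]{BG}}]\label{BGstat}
Suppose that $v=x.v_1.x^{-1}\in\D$, $v_1\in\D_f^\bullet$, $s\in S$,
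$a(vs)=a(v)$ and $\cL(vs)\not\subset\cR(vs)$. If $s.v.s$ is rigid at $v_1$,
then $svs\in\D$.
\end{stat}

\section{Results}\label{sec:res}

The Hecke algebra enters through the next proposition, which does not involve
rigidity.

\begin{prop}\label{alt}
Let $v\in\D$, $s\in S\smallsetminus\cR(v)$ and
$t\in\cR(v)\smallsetminus\cR(vs)$. Then $a(vs)=a(v)$, and the distinguished
involution in the left cell of $vs$ is $svs$ or $tvs$.
\end{prop}

\begin{proof}
We have $svs>vs$, since otherwise $vs=sv$ would have $t$ as a right descent.
As $t\in\cL(vs)$ and $s\in\cR(vs)$,
$$\tau(C_{vs}C_t)=\tau(C_tC_{vs})=(\xi+\xi^{-1})\,\tau(C_{vs})
=\tau(C_{vs}C_s)=\tau(C_sC_{vs}).$$
By (F1), $C_v$ occurs in $C_{vs}C_t$, so by (F2) the left side has degree at
least $-\Delta(v)=-a(v)$. The coefficients of $C_sC_{vs}$ are integers, so
some $C_z$ occurring in it has $\Delta(z)\le a(v)$. Since $z\le_Lvs$, (F3)
gives
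$$a(v)\le a(vs)\le a(z)\le\Delta(z)\le a(v).$$
Hence $a(vs)=a(v)$, $z\in\D$ and $z\el vs$. In particular
$\cL(z)=\cR(z)=\cR(vs)$ does not contain $t$. By (F1), $z=svs$ or $z=tvs$.
\end{proof}

\begin{thm}\label{main}
Let $v=x.v_1.x^{-1}\in\D$, let $v'=s.v.s$ be rigid at $v_1$, and let
$t\in\cL(vs)\smallsetminus\cR(vs)$. Then $a(vs)=a(v)$, and $v'\in\D$ unless
both of the following hold:
\begin{itemize}
\item[(E1)] $vt$ commutes with $s$ and with $t$;
\item[(E2)] $m(s,t)\in\{4,5\}$, and $s,t$ lie in a standard parabolic subgroup
of type $\mathrm B_3$ or $\mathrm H_3$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{R}, no reduced word for $v'$ contains $v_1$ followed by only $l(x)$
or fewer letters. In particular
\begin{equation}\label{noshift}
v'\ne stv,\qquad v'\ne tsv.
\end{equation}
Thus $vs\ne tv$, and the exchange condition gives $t\in\cL(v)=\cR(v)$. So
Proposition~\ref{alt} applies, and $a(vs)=a(v)$.

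Assume that $v'\notin\D$, so that $tvs$ is an involution. For $y=vt$, which
has length $l(v')-3$, this means that
$$y^{-1}s=sy,\qquad v'=st\cdot tvs=s.t.s.y.$$
A reduced word for $y$ is obtained by deleting a letter from $x.v_1.x^{-1}$.
By the first sentence of the proof, that letter lies in $v_1$. Hence
$y=x.y_1.x^{-1}$ with $y_1$ in the finite group $W_I$ generated by the letters
of $v_1$.

\emph{Proof of} (E1). The reflection $\rho=x^{-1}sx$ is not in $W_I$.
Otherwise $sx$ would be a non-minimal element of $xW_I$, so it would end in a
letter of $I$, and $v_1$ would not be maximal in $v'$. Therefore its root
$\beta=x^{-1}\alpha_s$ is outside the span $V_I$ of the simple roots of $I$.
Applying $y_1^{-1}\rho=\rho y_1$ to $\beta$, we see that
$y_1\beta+y_1^{-1}\beta$ is a multiple of $\beta$. Reduction modulo $V_I$
shows that it is $2\beta$. So $(y_1-1)^2\beta=0$, and $y_1\beta=\beta$ because
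$y_1$ has finite order.

Thus $y$ fixes $\alpha_s$ and commutes with $s$, and $y^{-1}s=sy$ gives
$y^2=e$. As $v=y.t$ is an involution too, $y$ commutes with $t$ and fixes
$\alpha_t$.

\emph{Proof of} (E2). The word $sts$ is reduced, and $sts=tst$ would give
$v'=tsv$, against \eqref{noshift}. So $m(s,t)\ge4$.

Suppose that every letter of $y$ commutes with both $s$ and $t$. Then
$v_1=y_1t$, $y_1s\in\cZ$, and $a(y_1s)=a(v_1)$ by (F5). The factorization
$v'=x.(y_1s).(tsx^{-1})$ now contradicts \eqref{R}.

So a reduced word for $y$ has a last letter $r$ that does not commute with
both $s$ and $t$. The initial segment $y'$ ending with this letter fixes
$\alpha_s$ and $\alpha_t$, while $y'\alpha_r<0$. Hence $r\ne s,t$, and
$y'\alpha_r$ has a negative coordinate outside $\alpha_s,\alpha_t$. It follows
that $y'$ makes negative every positive root of $\langle r,s,t\rangle$ that
involves $\alpha_r$, so there are only finitely many such roots. This excludes
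$m(s,t)=\infty$. Indeed, in that case every root in
$\langle s,t\rangle\alpha_r$ has negative product with the invariant vector
$\alpha_s+\alpha_t$, so $s$ or $t$ increases its height, and the orbit is
infinite. Therefore $\langle r,s,t\rangle$ has finitely many roots. It is
irreducible and $m(s,t)\ge4$, so its type is $\mathrm B_3$ or $\mathrm H_3$.
\end{proof}

\begin{rem}
The exception disappears if one assumes \cite[Hypothesis~2.3]{BG}, which says
that every element has a subword in $\cZ$ with the same $a$-value, and
strengthens rigidity by requiring every subword $f\in\cZ$ of $v'$ with
$a(f)\ge a(v_1)$ to lie inside the given occurrence of $v_1$. Indeed, if
$v'\notin\D$, then $z=tvs$ has $a(z)=a(v)$, so $z=p.f.p'$ with such an $f$.
Since $v'=z.ts=st.z$, both $p$ and $stp$ lie in $sxW_I$, whence
$x^{-1}tsx\in W_I$. But the proof showed that $x^{-1}tx=v_1y_1\in W_I$ and
$x^{-1}sx\notin W_I$.
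\end{rem}

\section{Applications}\label{sec:appl}

\subsection{Groups with infinitely many one-sided cells}

The groups of type $(n)$ of \cite[\S4.1]{BG} have no standard parabolic
subgroup of type $\mathrm B_3$ or $\mathrm H_3$, so Statement~\ref{BGstat}
holds for them. The result of \cite[\S4.2]{BG} follows directly from
Proposition~\ref{alt}, with no need to check rigidity or to compute $a$.

Namely, let $t_1\ne t_2$, $m(t_1,t_2)<\infty$ and
$m(s,t_1)=m(s,t_2)=\infty$. Start from the longest element $v_0$ of
$\langle t_1,t_2\rangle$ and conjugate by $s,t_1,s,t_1,\dots$ in turn. This
takes place in the free product $\langle t_1,t_2\rangle*\langle s\rangle$. At
each step the length grows by two and the descent hypothesis of the
proposition holds. If its second alternative occurred, conjugation by the
current element, and hence by $v_0$, would invert $st_1$. But
$v_0\cdot s\cdot(t_1v_0)\ne t_1s$ in the free product. So all these elements
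are in $\D$, and $W$ has infinitely many left cells.

\subsection{Groups in which the exception occurs}

Fix $m\in\{4,5\}$, and let $W$ have the Coxeter graph
$$s_1\overset{m}{\text{---}}s_2\text{---}s_3\overset{4}{\text{---}}s_4
\text{---}s_5\text{---}\cdots\text{---}s_{26}.$$
The rank is taken large only so that crude length estimates suffice. Put
$$Q=\{s_1,s_2\},\qquad P=\{s_1,s_2,s_3\},\qquad A=\{s_4,\dots,s_{26}\}.$$
Let $u=w_A$ and $N=l(u)$. Let $X$ be the set of minimal representatives of
$W_P/W_Q$, and $g=w_Pw_Q$ its longest element. Then $l(g)\le10$,
$\cR(g)=\{s_3\}$, and $gQg^{-1}=Q$ because $w_P$ is central in $W_P$. Define
$$s=gs_2g^{-1},\quad t=gs_1g^{-1},\quad x=gs_3,\quad v_1=s_3s_1us_3,\quad
v=gs_1ug^{-1}.$$

\begin{thm}\label{counter}
These elements satisfy all hypotheses of Statement~\ref{BGstat}, and also
$a(v)=a(v_1)$. However, $svs\notin\D$.
\end{thm}

We begin with three observations.
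\begin{itemize}
\item[(a)] No edge with an odd label joins $P$ to $A$. So erasing the
$A$-letters, or the $P$-letters, defines a homomorphism, and all reduced words
of an element have the same number of $A$-letters.
\item[(b)] Elements of proper standard parabolic subgroups of $W_A\cong S_{24}$
have length at most $N-23$.
\item[(c)] The element $u$ is minimal in $W_PuW_P$ and centralizes $Q$, and
$P\cap uPu^{-1}=Q$. By the standard description of double cosets
\cite[Proposition~2.1.7]{GP}, the products $hcuh'^{-1}$ with $h,h'\in X$ and
$c\in W_Q$ are reduced, distinct, and exhaust $W_PuW_P$.
\end{itemize}
In particular $v=x.v_1.x^{-1}$, and
\begin{equation}\label{two}
svs=(sx).v_1.(sx)^{-1}=g.(s_2s_1s_2u).g^{-1}.
\end{equation}
All four outer factors in \eqref{two} have length $l(g)$. Rigidity compares
only lengths, so it cannot tell the two middle factors apart.

\begin{lemma}\label{dist}
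For $k\in X$ and $i\in\{1,2\}$, the distinguished involution in the right cell
of $ks_iu$ is $ks_iuk^{-1}$, and its $a$-value is $N+1$.
\end{lemma}

\begin{proof}
We use induction on $l(k)$. Put $b=ks_i$, and let $z\in\D$ satisfy $z\er bu$.
Then $a(z)\ge a(s_iu)=N+1$. Since $P\cap A=\emptyset$, the characterization of
the basis gives $C_{bu}=C_bC_u$. Also $C_u^2$ is $C_u$ times a Laurent
polynomial of degree $N$. By (F4), the coefficient of $C_z$ in
$M=C_bC_uC_{b^{-1}}$ has degree $a(z)-N$. By (F2), the coefficient $M_z$ of
$T_z$ in $M$ therefore satisfies
\begin{equation}\label{deg}
\deg M_z\ge a(z)-N\ge1.
\end{equation}

As $M_z\ne0$, we have $z=b_1u'b_2^{-1}$ with $b_1,b_2\le b$ and $u'\in W_A$.
By (a), $u'^2=e$, and the $A$-letters of any reduced word for $z$ form a
reduced word for $u'$. The set $K=A\smallsetminus\{s_4\}$ lies in
$\cL(bu)=\cL(z)$, hence in $\cL(u')$. The only involutions of $S_{24}$ with
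these descents are $w_K$ and $u$. If $u'=w_K$, then
$l(z)\le N-23+22<a(z)$, which is impossible. So $u'=u$. By (c) and $z^2=e$,
we get $z=hcuh^{-1}$ with $h\in X$, $c\in W_Q$ and $c^2=e$, and
$$M_z=\sum_{c_1,c_2\in W_Q}p_{hc_1,b}\;p_{hc_2,b}\;
\tau(T_{c_1}T_{c_2^{-1}}T_c).$$
The last factor has degree at most $l(c)$, since it is a coefficient of
$T_{c_2^{-1}}T_c$. A nonzero term has $hc_1,hc_2\le b$, so $h\le k$.

If $h=k$, then $c_1,c_2$, and hence $c$, lie in $\{e,s_i\}$. Now \eqref{deg}
forces $c=s_i$ and $a(z)=N+1$, as required.

If $h<k$, then $\deg M_z\le l(c)-2$. This rules out $c=w_Q$, for which
$a(z)\ge N+m$. So $c$ is an involution with $3\le l(c)<m$. Hence $l(c)=3$ and
$a(z)=N+1$. If $s_j$ is the first letter of $c$, then $z\er hs_ju$ by (F3). By
induction $z=hs_juh^{-1}$, contradicting $l(c)=3$.
\end{proof}

\begin{lemma}\label{rigid}
If $svs=p.f.p'$ with $f\in\cZ$ and $a(f)>N$, then this occurrence of $f$ can
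be enlarged to one of the two middle factors in \eqref{two}.
\end{lemma}

\begin{proof}
By (a), a reduced word for $svs$ has $2l(g)+3\le23$ letters from $P$, and its
$A$-letters form a reduced word for $u$. Since $l(f)\ge a(f)>N$, (b) shows that
$f$ involves every letter of $A$. It must then omit $s_2$ or $s_3$, because
$\{s_2,\dots,s_6\}$ has type $\tilde{\mathrm F}_4$.

We claim that in every reduced word for $svs$, the $P$-letters preceding any
given $s_4$ have product in $gW_Q$. This holds for a word read off from the
right side of \eqref{two}. The property forbids the consecutive letters
$s_4s_3s_4$, so the braid move for $\{s_3,s_4\}$ is never available. Every
other braid move preserves it. This proves the claim.

Now concatenate reduced words for $p$, $f$, $p'$, and fix a letter $s_4$ in
$f$. The $P$-letters before and after it have products $gc_1$ and $c_2g^{-1}$,
with $c_1c_2=s_2s_1s_2$. Counting letters shows that they form reduced words
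and that $l(c_1)+l(c_2)=3$. This applies to every $s_4$, so the $P$-letters
between two letters $s_4$ form a reduced word for an element of $W_Q$, and
$s_3$ is not among them. We can thus gather all $A$-letters at the fixed $s_4$
by commutations. This enlarges $f$ to $f_1uf_2$, where $f_1$ and $f_2$, formed
by the $P$-letters of $f$, are a final segment of $gc_1$ and an initial segment
of $c_2g^{-1}$.

If $f$ omits $s_3$, then $f_1$ and $f_2$ are final and initial segments of
$c_1$ and $c_2$, and $f$ enlarges to $c_1uc_2=s_2s_1s_2u$.

If $f$ omits $s_2$, then $f_1,f_2\in\{e,s_1,s_3,s_1s_3\}$. By (F5) and
Lemma~\ref{dist}, $a(s_3us_3)=a(v_1)-1=N$, so $s_1$ occurs in $f$. By symmetry
we may assume that it occurs in $f_1$. Then $c_1=s_2s_1$, $c_2=s_2$ and
$f_2\in\{e,s_3\}$. As $gc_1=(sx).s_3s_1$ and $c_2g^{-1}=s_3.(sx)^{-1}$, the
subword $f$ enlarges to $v_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
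By Lemma~\ref{dist}, the elements $v_1$, $v$ and $z=tvs=gs_2ug^{-1}$ are in
$\D$ and have $a$-value $N+1$. The letters of $v_1$ generate a group of type
$\mathrm A_1\times\mathrm B_{24}$, so $v_1\in\D_f^\bullet$. By (c),
$t\in\cL(vs)\smallsetminus\cR(vs)$. Both middle factors in \eqref{two} lie in
$\cZ$ and have length $N+3$. So Lemma~\ref{rigid} shows that $v_1$ is maximal
and that $svs$ is rigid at $v_1$.

Finally, consider the chain $z<tz=vs<svs$. By (c) and $m\ge4$, the left descent
sets of its terms meet $Q$ in $\{s\}$, $\{t\}$, $\{s\}$. By (F1), the three
elements lie in one left cell. Hence $a(vs)=a(z)=a(v)$. That cell already
contains $z\in\D$, so $svs\notin\D$.
\end{proof}

In this example $v$ and $tvs$ are both involutions although $svs$ is rigid,
which is the possibility dismissed in the case analysis of \cite{BG}. We make
no claim about \cite[Conjecture~2.1]{BG}, where rigidity is imposed on $sxv_1$
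instead of $svs$.

\end{document}
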